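# Past and future of all solutions in Einstein-Gauss-Bonnet scalar field cosmology with matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spatially flat Friedmann–Lemaître–Robertson–Walker universe with a perfect fluid and a scalar field that has an exponential potential and is linearly coupled to the Gauss-Bonnet scalar. The equilibrium points of this model and their local stability are known. We prove an exhaustive classification of the past and future of its solutions, for quintessence and phantom fields and with no smallness assumption. Every quintessence solution starts at a big bang and ends at the attractor of General Relativity, at a de Sitter saddle, or in a Big Rip with $a\propto(t_+-t)^{-3}$. We characterize the basins of these three states and show that a weakly coupled era always leads to the first. For the phantom field the list also contains bounces, sudden singularities, a second de Sitter state, and a singularity at which $H$ is finite and $\dot H$ diverges logarithmically.

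## I. Introduction

The Gauss-Bonnet scalar $G$ is the first correction to General Relativity in Lovelock's theory [1]. In four dimensions it affects the dynamics when it is coupled to a scalar field, and the field equations remain of second order. Such models have been proposed for inflation and for dark energy, and they can imitate phantom matter even when the field is canonical [2].

Millano, Leon and Paliathanasis studied the flat Friedmann–Lemaître–Robertson–Walker (FLRW) equations with a linear coupling and an exponential potential, first in vacuum [3] and then with a fluid [4]. They located equilibrium points in the finite regime and at infinity, linearized around them, and drew orbits numerically. A related analysis is given in [5]. For a canonical field, Terente Díaz et al. [6] argued from local stability and numerical examples that the linear coupling cannot turn a matter era into an accelerated one.

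Exact results exist in limiting cases. Without potential or matter, Kanti, Gannouji and Dadhich [7] integrated the scalar field equation and found $a\propto t$ at early times. Schmidt [8] solved the vacuum theory with Lagrangian $G\ln G$, which results from the present model when the Einstein, kinetic and matter terms are dropped. He found the solutions $a\propto t$ and $a\propto t^{-3}$. Without the Gauss-Bonnet term, the attractors are those described by Copeland, Liddle and Wands [9], and Alho, Lim and Uggla [10] gave a global analysis by monotone functions. He, Liu and Wang [11] and He and Liu [12] proved global existence for classes of singularity-free solutions with other couplings, without potential or matter.

These results do not determine what an arbitrary solution of the model of [4] does. The low-curvature equilibrium of that system has three zero eigenvalues, and its compactified vector field is singular on part of the boundary. We solve this global problem, working with monotone quantities in place of a compactification. Two of the generic behaviours that we find lie at a singular boundary point and are missing from the list of equilibria in [4].

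Section II contains the field equations and section III the results. The future is treated in sections IV and V, the past in section VI, and the basins of attraction in section VII. Section VIII gives our conclusions.

## II. Field equations for the linear coupling

The action is

$$S=\int d^4x\sqrt{-g}\left(\frac R2-\frac\epsilon2\phi_{;\mu}\phi^{;\mu}-V-f_0\phi\,G+L_{\rm matter}\right),\qquad V=V_0e^{\lambda\phi},$$

with $\epsilon=1$ for quintessence and $\epsilon=-1$ for a phantom field. The fluid has density $\rho$ and pressure $w_m\rho$. Throughout we assume

$$V_0>0,\qquad \rho>0,\qquad \lambda f_0\ne0,\qquad 0\le w_m\le1,\qquad w_m<1\ \text{ if }\ \epsilon=-1 .$$

Rescaling time and, if necessary, reversing $\phi$, we set $8f_0=1$. From now on $\lambda$ therefore stands for $\lambda\,\mathrm{sgn}f_0$. We write

$$\mu=-\lambda,\qquad\gamma=1+w_m,\qquad v=\dot\phi,\qquad E=V+\rho,\qquad \sigma=-\dot H/H^2 .$$

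A prime denotes $d/dN$, where $N=\ln a$. The letters $c,C$ denote positive constants, which may depend on the solution.

The flat FLRW equations [4] are $\dot\rho=-3\gamma H\rho$, $\dot V=\lambda vV$ and

$$3H^2=E+\tfrac\epsilon2v^2+3H^3v,\tag{1}$$

$$2(1-Hv)\dot H-H^2\dot v=2H^3v-3H^2-\tfrac\epsilon2v^2+V-w_m\rho,\tag{2}$$

$$3H^2\dot H+\epsilon\dot v=-3H^4-3\epsilon Hv-\lambda V.\tag{3}$$

### A. Monotone quantities

Define

$$D=3H^4+2\epsilon(1-Hv),\qquad J=\epsilon v+H^3,\qquad \Pi=2H-H^2v.\tag{4}$$

Here $D$ is the determinant of (2)–(3), a positive multiple of the denominator $K$ of [4], and $J$ is the current used in [7]. Equation (3), and equation (2) combined with (1), become

$$\dot J+3HJ=-\lambda V,\tag{5}$$

$$\dot\Pi=-Jv-\gamma\rho.\tag{6}$$

Using (1) again gives

$$\dot\Pi+5H\Pi=4H^2+2V+(2-\gamma)\rho.\tag{7}$$

Thus $\lambda a^3J$ strictly decreases and $a^5\Pi$ strictly increases. In particular, $J$ changes sign at most once. Since $D\dot H=\epsilon\dot\Pi+H^2\dot J$, we also have

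$$D\dot H=-J(J+2H^3)-\lambda H^2V-\epsilon\gamma\rho.\tag{8}$$

In the variables $(H,J)$,

$$E=3H^2-\tfrac\epsilon2(J-H^3)(J+5H^3),\qquad D=2\epsilon+5H^4-2HJ,\qquad \partial_HE=3\epsilon HD.\tag{9}$$

At a zero of $v$ we have $E=3H^2$ and

$$D\dot v=2\dot J+3\gamma H^2\rho=\tfrac23V(3\mu-E)+\left(\gamma-\tfrac23\right)\rho E.\tag{10}$$

For $\mu>0$ this is positive when $E<3\mu$. It is at most $\frac23[3\mu V-E(V-2\rho)]$, so it is negative when $V>3\mu+2\rho$.

### B. Sectors of the phase space

An *expanding solution* is a maximal solution in $\{H>0,\ D\ne0\}$, defined on an interval $(t_-,t_+)$. Contracting solutions are obtained by time reversal. There are three sectors.

1. **The canonical sector $\mathcal C$: $\epsilon=1$.** Equation (1) reads $3H^2(1-Hv)=E+v^2/2$. Hence $H$ cannot vanish, and

$$Hv<1,\qquad D>3H^4,\qquad \Pi>H,\qquad E\le3H^2+\tfrac92H^6.\tag{11}$$

2. **The inner phantom sector $\mathcal I$: $\epsilon=-1$, $D<0$.** It contains the weakly coupled regime, where $D\approx-2$. From $D<0$ we obtain

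$$Hv<1,\quad\Pi>H;\qquad H^3\le1+\tfrac25J\ \text{ and }\ \tfrac35J-1\le-v\le J\quad\text{if }J>0.\tag{12}$$

3. **The outer phantom sector $\mathcal O$: $\epsilon=-1$, $D>0$.** Here

$$5H^3>2J,\quad v>-\tfrac32H^3;\qquad Hv<\tfrac65\quad\text{if }J>0.\tag{13}$$

The last bound holds because $0<v<H^3$ implies $0<E<3H^2-\frac52H^3v$.

In both phantom sectors, (9) gives

$$E\le C(1+J^2).\tag{14}$$

At $H=0$, which is possible only for $\epsilon=-1$, we have $2\dot H=2V+(2-\gamma)\rho>0$. Thus a solution may bounce, but it cannot recollapse.

## III. Classification of the solutions

The following behaviours can occur at an endpoint $t_*\in\{t_-,t_+\}$.

1. **GR.** $t_+=\infty$, $H\to0$ and $\sigma\to\frac12\min(\lambda^2,3\gamma)$. This is the expansion law of the attractor of General Relativity [9].

2. **dS$_1$.** $t_+=\infty$, $v\to0$, $H^2\to\mu$ and $V\to3\mu$. This is the point $P_3$ of [4].

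3. **dS$_2$.** $t_+=\infty$, $V\to0$, $J\to0$ and $H^4\to6/5$. This is $P_5$ or $P_8$ of [4].

4. **Rip.** $t_+<\infty$, and $a\sim C(t_+-t)^{-3}$, $H\sim3/(t_+-t)$, $V\sim4H^4/\mu$. The effective equation of state $-1+2\sigma/3$ tends to $-11/9$.

5. **L** (logarithmic singularity). $t_*$ is finite, $a$ has a finite positive limit, and

$$H^2\to\frac2\mu,\qquad v\sim\frac{2}{\mu(t-t_*)},\qquad \dot H\sim\frac2\mu\ln\frac1{|t-t_*|}.$$

6. **S** (singular surface). $t_*$ is finite, $\ln a,H,\phi,v$ have finite limits, and $D\to0$. Unless the right side of (8) also tends to zero, $|\dot H|\to\infty$ and this is a sudden singularity.

7. **B** (bounce). $t_-$ is finite, and the solution continues regularly through $H=0$ to a contracting solution.

8. **BB$(n)$** (big bang). $t_-$ is finite, $a\to0$ and $\sigma\to1/n$. Hence $H\sim n/(t-t_-)$ and $a=(t-t_-)^{n+o(1)}$.

Put $n_*=\min\{1,\,4/(3\gamma)\}$.

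**Theorem 1.** *Every expanding solution begins and ends in one of the ways listed in Table I.*

**Table I.** Possible pasts and futures.

| Sector | Sign of $\lambda f_0$ | Past | Future |
|---|---|---|---|
| $\mathcal C$ | $+$ | BB$(n_*)$ | GR |
| $\mathcal C$ | $-$ | BB$(1)$, BB$(2/\gamma)$ | GR, dS$_1$, Rip |
| $\mathcal I$ | $+$ | B, S | S |
| $\mathcal I$ | $-$ | B, S | S, L, dS$_1$ (only if $\lambda^2\le\frac23$) |
| $\mathcal O$ | $+$ | S, BB$(1)$, BB$(n_*)$ | S |
| $\mathcal O$ | $-$ | S, L, BB$(1)$ | S, Rip, dS$_2$, dS$_1$ (only if $\lambda^2\ge\frac23$) |

The second theorem concerns the choice among these alternatives.

**Theorem 2.** *Let $\lambda<0$. For $\epsilon=1$ the following hold.*

*(a) A solution ends in Rip if and only if $v<0$ and $V>3\mu+2\rho$ at some instant. It ends in GR if and only if $v>0$ and $E<3\mu$ at some instant. Both basins are open and nonempty. Their complement, the basin of dS$_1$, is nonempty and has measure zero.*

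*(b) If $\Pi^2\le\min(\mu,4)$ at some instant, the solution ends in GR.*

*(c) Almost every solution begins with BB$(1)$. Solutions beginning with BB$(2/\gamma)$ exist.*

*For $\epsilon=-1$, each of Rip and L is the future of a nonempty open set of initial data.*

We will use the following lemma repeatedly.

**Lemma 1.** *Suppose $J$ and $E$ are bounded near an endpoint $t_*$. Then $H,v,J,V,\rho$ are bounded and uniformly continuous there. If $t_*$ is finite, then $\epsilon=-1$ and the endpoint is of type S or B.*

*Proof.* By (9), $H$ is a root of a sextic with constant leading coefficient and bounded coefficients. So $H$ and $v$ are bounded, and $J$, $\ln V$, $\ln\rho$ are Lipschitz.

If $H$ were not uniformly continuous, it would sweep out a fixed interval of values during a sequence of time intervals whose lengths tend to zero. A limit of the corresponding sextics would vanish on that interval, which is impossible.

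If $t_*$ is finite, all the variables therefore converge, with $V,\rho>0$. Maximality forces $HD\to0$, and section II B gives the conclusion. ∎

We also use Barbalat's lemma in the following form: a uniformly continuous function $f$ tends to zero if $\int_t^{t+h}f\to0$ for every $h>0$. This applies in particular when $\int^\infty f$ converges.

## IV. Future dynamics in the finite regime

In this section $V$ is bounded on $[t_0,t_+)$. Since $\rho$ decreases, $E$ is bounded too. By (9), $|J|$ is bounded whenever $H\le1$. By (5), a large $|J|$ decreases whenever $H\ge1$. Hence $J$ is bounded, and by Lemma 1 either the future is S or $t_+=\infty$. We assume the latter.

### A. Convergence of the solution

**Decay of the fluid.** We claim that $H\ge c\sqrt\rho$. In $\mathcal C$ this follows from (11). In $\mathcal O$, the condition $D>0$ keeps $H$ away from zero. In $\mathcal I$, (7) and $\Pi>H$ give

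$$(\Pi^2/\rho)'\ge2(2-\gamma)-10\,\Pi^2/\rho ,$$

so $\Pi^2/\rho\ge c$, while $\Pi\le CH$. In all sectors it follows that $\dot\rho\le-c\rho^{3/2}$. Thus $\rho=O(t^{-2})$ and $a\to\infty$.

**Convergence of $V$.** There are three cases.

*Case 1: $\lambda>0$.* If $J$ is eventually negative, then so is $\epsilon v=J-H^3$, and $V$ is eventually monotone. Otherwise $0<J\le Ca^{-3}$. Barbalat's lemma then gives $\dot J\to0$, and (5) gives $V\to0$.

*Case 2: $\lambda<0$ and $D>0$.* At a critical point of $V$ we have $\ddot V=-\mu V\dot v$. By (10), local minima satisfy $V\ge3\mu-\rho$ and local maxima satisfy $V\le3\mu+2\rho$. If $V$ did not converge, it would follow that $\liminf V\ge3\mu\ge\limsup V$, a contradiction.

*Case 3: $\lambda<0$ in $\mathcal I$.* Put

$$g(u)=\left(\tfrac13\min(u,\sqrt6)\right)^{3/2},\qquad W=v\,[g(E)-J].$$

We first show that $W>0$ for $v\neq0$ on the closed set $\{H\ge0,\ D\le0\}$ of the $(H,v)$ plane. For fixed $J$, the ratio $D/H$ increases with $H$. By (9), $E(\cdot,J)$ therefore increases strictly from $J^2/2$ until $D=0$, where it has its global maximum.

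Suppose $J=g(E)$. The point $(J^{1/3},0)$ has the same $J$, satisfies $D\le0$, and has energy $\min(E,\sqrt6)$. If $E>\sqrt6$, this point lies on $D=0$ and so maximizes the energy, a contradiction. If $E\le\sqrt6$, strict monotonicity gives $H=J^{1/3}$, that is, $v=0$.

So $W$ has no zero with $v\ne0$. Each half $\pm v>0$ of the closed set is connected, because $D$ is convex in $H$ at fixed $v$ and negative at $H=0$. At $H=0$ we have $W=v(g+v)$, which is positive for large $|v|$. This proves the claim.

By (6),

$$\frac{d}{dt}\left(\Pi+\frac1\lambda\int_0^V\frac{g(u)}u\,du\right)=v\,[g(V)-J]-\gamma\rho=W+O(\rho).$$

The differentiated function is bounded, so $\int^\infty W\,dt<\infty$. Barbalat's lemma gives $W\to0$, and compactness gives $v\to0$. Consequently $\dot V\to0$ and $J-(V/3)^{3/2}\to0$. A second use of the lemma gives $\dot J\to0$, that is, $V(V-3\mu)\to0$. Being continuous, $V$ converges.

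**The limit.** Suppose $V\to V_\infty>0$. Then $\phi$ converges, so $v\to0$, $3H^2\to V_\infty$ and $\dot J\to0$. Equation (5) gives $V_\infty=3\mu$, which is dS$_1$. Since $D\to3\mu^2+2\epsilon$, the restrictions in Table I follow.

Suppose instead that $V\to0$, so that $E\to0$. For each $\delta>0$, (9) shows that at late times $|J|\ge\delta$ implies $H\ge c_\delta>0$. Then (5) gives $J\to0$, and $H$ tends to a root of $3H^2+\frac52\epsilon H^6=0$.

In $\mathcal O$ the sign of $D$ selects $H^4=6/5$. This is dS$_2$, and it requires $\lambda<0$ because $v$ has a positive limit. In $\mathcal C$ and $\mathcal I$ we obtain $H\to0$, which we now examine.

### B. Low curvature for $\epsilon=1$

Let $x=v/(\sqrt6H)$, $\Omega_V=V/(3H^2)$, $\Omega_m=\rho/(3H^2)$ and $l=-\lambda/\sqrt6$. The constraint

$$x^2+\Omega_V+\Omega_m+\sqrt6H^2x=1$$

bounds these variables. From (8) and (3),

$$\sigma=3x^2+\tfrac32\gamma\Omega_m+O(H^2),\qquad x'=(\sigma-3)x+3l\Omega_V+O(H^2),$$

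$$(\ln\Omega_V)'=2\sigma-6lx,\qquad(\ln\Omega_m)'=2\sigma-3\gamma .$$

These relations and Young's inequality give $lx'\ge2l^2-C\sigma+O(H^2)$. Hence $(lx-C\ln H)'\ge l^2$ at late times. So $H$ decays exponentially in $N$, and all the error terms are integrable.

Leave aside for the moment the case $\gamma=2$, $\lambda^2\ge6$. We use a function of the type that is monotone in General Relativity [10],

$$M=\frac{\Omega_V^{1-p}\,\Omega_m^{p}}{(1-x_*x)^2}.$$

If $\lambda^2\le3\gamma$, take $x_*=l$ and $p=0$. If $\lambda^2>3\gamma$, take

$$x_*=\frac\gamma{2l},\qquad p=\frac{\gamma-2x_*^2}{\gamma(1-x_*^2)}.$$

In both cases $|x_*|<1$, $0\le p<1$ and $6lx_*=\min(\lambda^2,3\gamma)$. Substitution gives

$$(1-x_*x)(\ln M)'=(6-3p\gamma)(x-x_*)^2+(3\gamma-6lx_*)\Omega_m+O(H^2).$$

Since $M$ is bounded above, $\ln M$ converges and $(x-x_*)^2$ is integrable. Hence $x\to x_*$, and $\ln(\Omega_V^{1-p}\Omega_m^p)$ converges. Its derivative $2\sigma-6(1-p)lx-3p\gamma$ tends to zero by Barbalat's lemma. Therefore $2\sigma\to\min(\lambda^2,3\gamma)$.

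If $\gamma=2$ and $|l|\ge1$, then $\sigma=3-3\Omega_V+O(H^2)$ and

$$\mathrm{sgn}(l)\,x'=3\Omega_V\big(|l|-\mathrm{sgn}(l)\,x\big)+O(H^2)\ge\tfrac32\Omega_V^2+O(H^2).$$

So $\Omega_V\to0$ and $\sigma\to3$. In every case the future is GR.

### C. Low curvature for $\epsilon=-1$

We show that $H,J,E\to0$ is impossible in $\mathcal I$.

Suppose first that $\lambda J>0$ for all times. Then (5) gives $\int^\infty a^3V\,dt<\infty$ and $J=O(a^{-3})=o(\sqrt\rho)=o(H)$. Hence $(\ln V)'=\lambda v/H\to0$, so $V\ge c/a$. This contradicts the convergence of the integral.

Otherwise $\lambda J<0$ eventually. If $\lambda>0$, then $v>0$ and $V$ increases, which contradicts $V\to0$.

If $\lambda<0$, then $J>0$, and (10) gives $\dot v<0$ at every late zero of $v$. So $v$ eventually has one sign, which is positive because $V\to0$. Thus $0<v<H^3$. It follows that $(\ln V)'\to0$, $\rho=o(V)$ and $V\sim3H^2$. But then $\dot J\ge\mu V-3H^4>0$, which is incompatible with $0<J\to0$.

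## V. Future dynamics at infinity

In this section $V$ is unbounded on $[t_0,t_+)$.

### A. The case $\lambda>0$ does not occur

Suppose $J$ stays positive. Then it is bounded, and so is $E$. For $\epsilon=-1$ this follows from (14). For $\epsilon=1$ it follows from (11), since (8) gives $\dot H<0$.

So $J<0$ eventually, and $V$ is eventually monotone. Since $V$ is unbounded, we must have $\epsilon=-1$, $v>H^3$ and $\phi\to\infty$. Now $E=3H^2+\frac12v(v-6H^3)$ is bounded above on $H^3<v\le5H^3$. Therefore $v>5H^3$ eventually, and $v\to\infty$. By (8), at late times

$$-D\dot H\ge(v-H^3)(v-3H^3)-\gamma\rho\ge\tfrac14v^2 .$$

In $\mathcal I$ this makes $H$ increase, which contradicts $Hv<1$. In $\mathcal O$ we have $0<D<3Hv$, so $H^2+\phi/6$ decreases, which contradicts $\phi\to\infty$.

Hence $\lambda<0$. If $D>0$, (10) shows that $V$ has no local maximum above $3\mu+2\rho(t_0)$. In $\mathcal I$, $v=0$ requires $E<\sqrt6$. In either case $v<0$ eventually, and $V$ increases to infinity.

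### B. The Big Rip

Introduce the variables

$$k=-\frac v{H^3},\qquad s=-\frac vH,\qquad Y=\frac V{H^4},\qquad Z=\frac\rho{H^4},\qquad d=\frac D{H^4}=3+2\epsilon(k+H^{-4}).$$

Then $J=H^3(1-\epsilon k)$. Equations (1), (8) and (9) give the exact relations

$$Y+Z=\left(3-\tfrac\epsilon2k\right)s+3H^{-2},\tag{15}$$

$$d\,(\sigma-1)=\lambda Y-\epsilon H^{-2}\,[2Y+(2-\gamma)Z]+4\epsilon H^{-4},\tag{16}$$

and by definition

$$(\ln Y)'=4\sigma-\lambda s,\qquad(\ln Z)'=4\sigma-3\gamma.\tag{17}$$

When $k$ is bounded, (15) shows that the right side of (16) equals $\lambda Y+O(|k|+H^{-4})$.

Let $D>0$. In $\mathcal O$, (13) gives $0<k<3/2$. In $\mathcal C$ we eventually have $J>0$, that is, $0<k<1$. Otherwise $Jv\ge0$ for all times, so $\Pi$ decreases, and (11) bounds $H$ and $E$.

In both sectors it follows that $H\to\infty$ and $Z\to0$. Eventually $0<d<6$ and $s\le\frac25(Y+Z)$. For large $Y$, (16) and (17) give

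$$(\ln Y)'\le C-\tfrac23\mu Y+\tfrac25\mu Y<0 .$$

So $Y$ and $s$ are bounded, and $k=O(H^{-2})$. Equations (15)–(17) reduce to

$$s=\tfrac13Y+O(H^{-2}),\quad \sigma=1-\tfrac13\mu Y+O(H^{-2}),\quad(\ln Y)'=4-\mu Y+O(H^{-2}).\tag{18}$$

Without the error terms, this is Schmidt's logistic equation [8].

Since $\sigma=-(\ln H)'$ is bounded and $H\to\infty$, we have $N\to\infty$. The last equation in (18) is linear in $1/Y$ and gives $Y\to4/\mu$. Thus $\frac d{dt}H^{-1}=\sigma\to-\frac13$, so $t_+$ is finite and $H\sim3/(t_+-t)$.

The errors in (18) now decay exponentially in $N$, and hence so does $\sigma+\frac13$. Therefore $H\sim Ca^{1/3}$, and the future is Rip.

### C. The logarithmic singularity

In $\mathcal I$, $v<0$ implies $J>0$. By (12) and (14), $|v|\to\infty$ and $H^3\le C|v|$. Equation (1) gives $V\ge v^2/4$ eventually. By (8),

$$-D\dot H\le v^2\left(C-\tfrac14\mu H^2\right),$$

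so $H$ is bounded. The next lemma completes the future column of Table I.

**Lemma 2.** *Let $\epsilon=-1$ and $\lambda<0$. Let $t_*=t_+$ in $\mathcal I$, or $t_*=t_-$ in $\mathcal O$. If $H$ is bounded, $V\to\infty$ and $\rho/V\to0$ as $t\to t_*$, then the endpoint is of type L.*

*Proof.* By (1), $v^2\sim2V$. So $\frac d{dt}V^{-1/2}\to\pm\mu/\sqrt2$, while $V^{-1/2}\to0$. Hence $t_*$ is finite and $v\sim2/[\mu(t-t_*)]$, and $a,\rho$ have finite positive limits.

Put $H_*^2=2/\mu$ and $\zeta=H^2-H_*^2$. Inserting $V=\frac12v^2-3H^3v+O(1)$ in (8) gives

$$D\dot H=\tfrac\mu2\zeta v^2-(2+3\mu\zeta)H^3v+O(1).\tag{19}$$

Near $t_*$ the right side is negative whenever $H^2<1/\mu$. By the sign of $D$, $H$ then grows as $t\to t_*$. So $H$ stays away from zero. Dividing (19) by $D=2Hv+O(1)$, we obtain

$$\dot\zeta-\tfrac\mu2v\zeta=V^{-1/2}\frac d{dt}\big(\zeta\sqrt V\big)=-2H_*^3+O\big(|\zeta|+|v|^{-1}\big).$$

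The right side is bounded, so $\zeta\sqrt V=O(\big|\ln|t-t_*|\big|)$ and $\zeta\to0$. Integrating again with this information gives

$$\tfrac\mu2v\zeta\sim-2H_*^3\ln|t-t_*| .$$

Since $\dot\zeta=2H\dot H$, we conclude that $\dot H\sim-H_*^2\ln|t-t_*|$. ∎

## VI. Past dynamics

All limits in this section are taken as $t\to t_-$. We assume that the past is neither S nor B.

First, $J$ and $E$ cannot both be bounded. If they were, Lemma 1 would give $t_-=-\infty$. Boundedness of $\rho$ would give $\int H\,dt<\infty$, and hence $H\to0$. For $\epsilon=1$ this contradicts (11), since $E\ge\rho(t_0)$. For $\epsilon=-1$, (7) would give $\liminf\dot\Pi>0$, although $\Pi$ is bounded.

For $\epsilon=-1$, (14) now shows that $J$ is unbounded. For $\epsilon=1$, (7) and (11) give $H<\Pi\le Ca^{-5}$. If $a$ were bounded away from zero, then $H$ would be bounded, and by (1) so would $E$ and $J$. Therefore

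$$a\to0,\qquad H^6\ge c\rho\to\infty\qquad\text{in }\mathcal C.\tag{20}$$

**Lemma 3.** *Suppose $V$ is bounded and integrable in $t$ near $t_-$. Then $j=\lim a^3J$ is finite, and the solution lies in $\mathcal C$ or $\mathcal O$. Its past is BB$(1)$ if $j\ne0$. If $j=0$, then $\epsilon=1$ and its past is BB$(2/\gamma)$.*

*Proof.* By (5), $J=ja^{-3}+o(1)$. In particular $a\to0$ also for $\epsilon=-1$, because $J$ is unbounded.

If $\gamma=2$, then $\epsilon=1$ and $d>3$, and (16) gives $\sigma\to1$.

Let $\gamma<2$ and $j\ne0$. Then $E=o(J^2)$, so (9) gives $H^3/J\to1$ or $-\frac15$. Correspondingly $d\to3$ or $15$. Thus $D>0$, and (16) gives $\sigma\to1$.

Let $\gamma<2$ and $j=0$. Then (9) gives $\rho\sim\frac52\epsilon H^6$. So $\epsilon=1$ and $d\to5$, and (16) gives $\sigma\to\gamma/2$.

In each case $H^{-1}\to0$ while its derivative $\sigma$ has a positive limit. Hence $t_-$ is finite. ∎

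### A. Analysis for $\epsilon=1$

Let $\lambda<0$. Since $Hv<1$, we have $(\ln V)'>-\mu H^{-2}$. By (20), both $H^{-2}$ and $H^{-1}$ are integrable in $N$ near $-\infty$. So $V$ is bounded and $t_-$ is finite, and Lemma 3 applies.

Let $\lambda>0$. If $J<0$ near $t_-$, then $v<-H^3$, and (11) gives

$$(\ln V)'<-\lambda H^2\le-cV^{1/3}.$$

Thus $(V^{-1/3})'\ge c$, which is impossible for a positive function as $N\to-\infty$. Hence $J>0$ near $t_-$, and $J\ge ca^{-3}\to\infty$. This case is treated in subsection C.

### B. Analysis for $\epsilon=-1$

**Case 1: $\lambda J<0$ near $t_-$.** Then $|J|\le Ca^{-3}$, so $a\to0$. By (14), $J^2\ge c\rho\to\infty$.

If $\lambda>0$, then $v=H^3+|J|\to\infty$. If $\lambda<0$ in $\mathcal I$, then $v\to-\infty$ by (12). In both cases $\dot V\ge V$ near $t_-$, so $V$ is bounded and integrable.

If $\lambda<0$ in $\mathcal O$, then (13) gives $H^6\ge c\rho$ and $Hv<6/5$. The first argument of subsection A then shows that $V$ is bounded and integrable.

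By Lemma 3, Case 1 occurs only in $\mathcal O$, and the past is BB$(1)$.

**Case 2: $\lambda J>0$ near $t_-$.** Then $|J|$ is monotone, so $|J|\to\infty$. We postpone $\lambda>0$ in $\mathcal O$ to subsection C. In the remaining cases either $v=H^3+|J|$ or (12) applies. Thus $\lambda v\to-\infty$ and $H^3=O(|v|)$.

Moreover $\int_{t_-}|v|\,dt=\infty$. Otherwise $t_-$ would be finite, $\ln a$ and $V$ would be bounded, and (5) would bound $J$. Since $\frac d{dt}\ln(V/\rho)=\lambda v+3\gamma H\sim\lambda v$, we obtain

$$V\to\infty,\qquad\rho/V\to0,\qquad\rho=o(v^2).$$

In $\mathcal I$, (8) gives $-D\dot H\ge v^2/2$ near $t_-$. For $\lambda>0$ this follows from $J\ge|v|$. For $\lambda<0$ it follows from $H<1/v\to0$. Since $0<-D\le2(1+H)|v|$, we get

$$(1+H)\dot H\ge|v|/4 .$$

Integration contradicts $\int_{t_-}|v|\,dt=\infty$. So in $\mathcal I$ the past is always S or B.

In $\mathcal O$ with $\lambda<0$, consider $U=\Pi^2/V$. Near $t_-$ we have $V\le v^2$ and, by (6), $|\dot\Pi|\le2v^2$. When $H\ge1$ we also have $|\Pi|\ge\frac34H^2v$, and hence

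$$U\ge\tfrac12H^4,\qquad\frac d{dt}\ln U\ge\left(\mu-\frac6{H^2}\right)v .$$

Thus $U$ decreases towards the past whenever $H^2>\max(1,6/\mu)$. At all other times $V\sim v^2/2$, so $U\le C$. Therefore $U$ and $H$ are bounded, and by Lemma 2 the past is L.

### C. The big bang for $\lambda>0$ and $J>0$

The remaining case is $\lambda>0$, $D>0$ and $J\to+\infty$, for either sign of $\epsilon$. Here the potential need not be negligible. By (11), (13) and (20),

$$H\to\infty,\qquad-\tfrac65H^{-4}<k<\tfrac32,\qquad \tfrac45H<\Pi\le Ca^{-5}.$$

In particular $N\to-\infty$.

**Control of the errors.** Define

$$\beta=J^{-2/3},\qquad\kappa=\Pi J^{-5/3}=\frac{k+2H^{-4}}{(1-\epsilon k)^{5/3}}.$$

From (5) and (7),

$$(\ln\beta)'=2+\frac{2\lambda Y}{3(1-\epsilon k)}\ge c(1+Y),\qquad(\ln\kappa)'\ge\frac{5\lambda Y}{3(1-\epsilon k)}\ge cY .$$

So both functions decrease towards the past, and $\beta(1+Y)$ and $\kappa Y$ are integrable in $N$. Boundedness of $\kappa$ and the lower bound on $k$ keep $1-\epsilon k$ away from zero. Hence $\beta$ is comparable to $H^{-2}$, and $\kappa$ is comparable to $|k|+H^{-4}$.

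We also need $\kappa$ to be integrable. We have $\kappa\le C\beta(s+2H^{-2})$ and $\lambda s=-(\ln V)'$. Integration by parts gives

$$\lambda\int_N^{N_0}\beta s\,dN=-\big[\beta\ln V\big]_N^{N_0}+\int_N^{N_0}\beta'\ln V\,dN .$$

The right side is bounded above as $N\to-\infty$, because $\beta'>0$ and $V\le CH^6\le C\beta^{-3}$. Therefore $\delta=\beta+\kappa$ satisfies

$$\delta\to0,\qquad\int_{-\infty}^{N_0}\delta\,(1+Y)\,dN<\infty.\tag{21}$$

**The limit system.** Put $y=\lambda Y$, $z=\lambda Z$ and $\tau=-N$. Equations (15)–(17) give $\sigma=1+y/3+O(\delta(1+y))$ and

$$\frac{d\ln y}{d\tau}=\frac z3-y-4+O\big(\delta(1+y+z)\big),$$

$$\frac{d\ln z}{d\tau}=3\gamma-4-\frac43y+O\big(\delta(1+y)\big).$$

This is a perturbed Lotka–Volterra system. If $\gamma<4/3$, the second equation gives $z\to0$, and then the first gives $y\to0$. Hence $\sigma\to1$.

If $\gamma\ge4/3$, let $y_*=\frac34(3\gamma-4)$ and $z_*=3(y_*+4)$. Take Volterra's classical function

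$$F=4(y-y_*\ln y)+z-z_*\ln z+C,$$

with $C$ so large that $F\ge\frac12(1+y+z)$. Then

$$\frac{dF}{d\tau}\le-4(y-y_*)^2+C\delta(1+y)F .$$

By (21) and Gronwall's inequality, $F$ is bounded and $(y-y_*)^2$ is integrable. Since $dy/d\tau$ is then bounded, $y\to y_*$ and $\sigma\to3\gamma/4$.

In both cases the past is BB$(n_*)$. This completes the proof of Theorem 1. ∎

## VII. Basins of attraction

We now prove Theorem 2, so $\mu>0$ throughout.

### A. Analysis for $\epsilon=1$

For given $J$ and $E>0$, equation (9) has exactly one positive root $H$, since $\partial_HE>0$ at every such root. Normalize the scale factor by $\rho=a^{-3\gamma}$. Then $(\phi,J,N)\in\mathbb R^3$ are global coordinates on $\mathcal C$. By the preceding sections, $N$ runs over all of $\mathbb R$ on every solution.

**Proof of (a).** By (10), the nonempty open sets

$$\{v<0,\ V>3\mu+2\rho\},\qquad\{v>0,\ E<3\mu\}$$

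are forward invariant. In the first, $V$ increases from a value above $3\mu$, so the future is Rip. In the second, $V$ decreases from a value below $3\mu$, so the future is GR. Conversely, a solution with $V\to\infty$ enters the first set, and one with $E\to0$ enters the second.

Both basins are therefore open. They cannot cover the connected space $\mathcal C$, so the basin of dS$_1$ is nonempty. That equilibrium is a hyperbolic saddle [4,6], with eigenvalues in the time $N$

$$-3\gamma,\qquad-\frac32\pm\frac12\sqrt{9+\frac{24\mu^2}{3\mu^2+2}} .$$

Its stable manifold is two-dimensional and so has measure zero.

**Proof of (b).** Let $m=\min(\mu,4)$ and $\Pi(t_0)^2\le m$. If $v(t_0)\ge0$, then $E\le3H^2<3\mu$, and the claim follows from (10) and (a).

Suppose $v(t_0)<0$, so that $H(t_0)^2<m/4$. Put $\Phi=\Pi-\max(J,0)/\mu$. We show that $\Phi$ decreases as long as $v<0$ and $H^2\le m/2$. For $J\le0$ this follows from (6). For $0<J<H^3$, equation (9) gives $V+\gamma\rho\ge E\ge3H^2$, and so

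$$\dot\Phi=J(H^3-J)+\frac{3HJ}\mu-V-\gamma\rho\le H^2\left(\frac{H^4}4+\frac{3H^2}\mu-3\right)<0 .$$

In the same region $\Phi\ge2H-H^3/\mu\ge\frac32H$. Hence $H^2\le\frac49m$, and the bound $H^2\le m/2$ persists while $v<0$.

If $v$ stays negative, this bound excludes dS$_1$ and Rip. Otherwise $v$ reaches zero with $E=3H^2<3\mu$. In both cases the future is GR.

**Proof of (c).** For $N\le0$, (11) gives $H^6\ge c\rho$ with a constant independent of the solution. The argument of section VI A and equation (5) then give, again with uniform constants,

$$V(N_1)\le CV(N_2)\quad(N_1\le N_2\le0),\qquad|J-ja^{-3}|\le CV\quad(N\le0).\tag{22}$$

By dominated convergence, $j$ depends continuously on the data at $N=0$. For fixed $\phi(0)$, (22) shows that $j$ takes both signs as $J(0)$ varies. So solutions with $j=0$ exist.

From (4) and (9), $3H\,d\Pi=dE+v\,dJ$. The equations of motion can therefore be written as

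$$\phi'=3\,\partial_J\Pi,\qquad J'=-3\,\partial_\phi\Pi-3J .$$

This planar vector field has divergence $-3$, so the measure $a^3\,d\phi\,dJ$ is preserved.

Fix $A>0$. By (22), at every $N\le0$ the solutions with $j=0$ and $V(0)\le A$ lie in the set $\{|J|\le CV,\ V\le CA\}$. This set is independent of $N$ and has finite area, because $V$ is exponential in $\phi$. Letting $a\to0$ shows that these solutions have measure zero. Since $A$ is arbitrary, Lemma 3 gives (c).

### B. Analysis for $\epsilon=-1$

For large $H_1$, consider the nonempty open set

$$\{H>H_1,\quad0<k<1,\quad0<\rho<1,\quad\tfrac72<\mu Y<5\}.$$

On it, (15) bounds $s$, so (18) holds uniformly. Hence $k$ is small and positive, $d$ is close to $3$, and $H$ increases. Also $Y'$ points inwards at $\mu Y=\frac72$ and $\mu Y=5$. The set is therefore forward invariant, and Theorem 1 leaves only Rip as the future.

For large $J_1$, consider

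$$\{1<\mu H^2<3,\quad J>J_1,\quad0<\rho<1\}.$$

On it, $v$ and $D$ are large and negative, and $\dot J=\mu V-3HJ>0$. Equation (19) holds uniformly and shows that $\dot H$ points inwards at $\mu H^2=1$ and $\mu H^2=3$. This set is also forward invariant, and Theorem 1 leaves only L. ∎

## VIII. Conclusions

We have classified both ends of every solution of the model of [4], under the assumptions of section II.

For $\epsilon=1$, every solution has a big bang. When $\lambda f_0>0$, all solutions share one initial and one final expansion law. The initial exponent is $1$ for $w_m\le1/3$ and $4/[3(1+w_m)]$ for stiffer matter. When $\lambda f_0<0$, the stable manifold of the de Sitter saddle separates the basin of the attractor of General Relativity from the basin of a Big Rip. The exponent of the Big Rip is independent of $\lambda$, $f_0$ and $w_m$.

In the compact variables of [4], both the Big Rip and the big bang with $n_*<1$ approach the point $(X,Y,\eta)=(0,1,1)$. The compactified vector field is singular there, so neither appears as an equilibrium.

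In the original units, Theorem 2(b) and Table I show that a quintessence solution satisfying

$$8|f_0|H^2\big(2-8f_0H\dot\phi\big)^2\le\min(|\lambda|,4)$$

at a single instant ends at the attractor of General Relativity. After a weakly coupled radiation or matter era, the deceleration parameter therefore has a negative limit if and only if $\lambda^2<2$. This turns the obstruction found in [6] into a global theorem with an explicit threshold.

For $\epsilon=-1$ and $\lambda f_0>0$, every expanding solution reaches $D=0$ in finite time. A weakly coupled phantom solution can exist for all future time with $D\neq0$ only if $\lambda f_0<0$ and $\lambda^2\le2/3$. The sink dS$_2$ lies on the other side of the singular surface.

The state L corresponds to the points $Q_9$ and $Q_{11}$ of [4]. A finite deceleration parameter was assigned to them there, whereas Lemma 2 shows that it diverges along the solutions. Also, although the phase-space study of a phantom Gauss-Bonnet model in [13] found no Big Rip, in the present model one occurs for an open set of data.

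We have not treated the phantom field with an exactly stiff fluid, or continuation through the points of $D=0$ at which the right side of (8) vanishes. The stability of these solutions under anisotropic and inhomogeneous perturbations is a separate problem.
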